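\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uhr}{\upharpoonright}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\dimp}{\dim_{\mathrm p}}
\newcommand{\Dimp}{\operatorname{Dim}_{\mathrm p}}
\newcommand{\kstr}{\kappa^{\mathrm{str}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Polynomial time dimension and compressibility]{Polynomial time dimension and the compressibility of random sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

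\begin{abstract}
The polynomial time dimension of an infinite bit sequence measures how well feasible betting strategies predict it. Its polynomial time complexity rate measures how far its initial segments can be compressed when decompression has to be feasible. Without resource bounds the two quantities agree, and Hitchcock and Vinodchandran asked whether they agree in polynomial time. They are known to agree if $\P=\NP$, and to differ if one-way functions exist. We determine the exact condition for agreement, and the size of the gap otherwise.

Theorem~\ref{thm:ratio}, which uses no unproven hypothesis, says that the ratio of rate to dimension attains its minimum at a polynomial time random sequence. Theorem~\ref{thm:char} identifies this minimum in terms of complexity theory. It follows that rate and dimension always agree if and only if $\E$ needs circuits of exponential size and, for each $\rho<1$, incompressibility at rate $\rho$ can be certified in polynomial time for an inverse polynomial fraction of all strings. In particular, they agree if $\NP$ is easy on average.
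\end{abstract}

\maketitle

\section{Introduction}

\noindent
Effective dimension grades infinite bit sequences by how close they come to being random. It was introduced by Lutz \cite{Lutz}; see Downey and Hirschfeldt \cite[Ch.\ 13]{DH} for background, and Stull \cite{Stull} for the resource-bounded theory. There are two natural ways to assign a dimension to a sequence $X$. One can ask how fast a betting strategy gains capital along $X$, or how short the descriptions of the initial segments of $X$ are. Mayordomo \cite{May} showed that the answers coincide for constructive dimension, and Hitchcock \cite{Hthesis} showed the same under polynomial space bounds.

Under polynomial time bounds the first approach gives the dimension $\dimp(X)$, and the second gives the Kolmogorov complexity rate, which we denote by $\kappa(X)$. Hitchcock and Vinodchandran \cite{HV} proved that $\kappa\le\dimp$, for classes as well as for single sequences, and raised the question of equality; see also \cite{Stull}. Their results yield equality if $\P=\NP$. Nandakumar, Pulari, Akhil S and Sarma \cite{NPSS} showed that equality fails if one-way functions exist. They also obtained infinitely-often one-way functions from a uniform gap that holds almost surely under a polynomial time samplable distribution. These results leave open what happens between the two hypotheses, and what follows from a gap at a single sequence.

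We ask: \emph{exactly when, and by how much, do short feasible descriptions outperform feasible prediction?} The answer is governed by one constant $\rho^*\in[0,1]$.

\begin{itemize}
\item Theorem~\ref{thm:ratio} shows that the polynomial time random sequences have a least complexity rate $\rho^*$, and that
\[ \rho^*\cdot\dimp(X)\ \le\ \kappa(X)\ \le\ \dimp(X) \]
for every sequence $X$. The same constant is optimal for classes and for strong dimension. So if any sequence separates rate from dimension, then a random one does.

\item Theorem~\ref{thm:char} shows that $\rho^*=0$ unless $\E$ needs circuits of exponential size. If it does need them, then $\rho^*$ is the supremum of the rates at which incompressibility can be feasibly certified for many strings. This gives a necessary and sufficient condition for equality, and the condition holds if $\NP$ is easy on average.
\end{itemize}

\noindent
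We do not determine the numerical value of $\rho^*$. A proof that $\rho^*<1$ would give $\P\ne\NP$, and a proof that $\rho^*>0$ would give exponential circuit lower bounds for $\E$.

The method has a parallel in the work of Nies and Stephan \cite{NS} on permutations of random sequences. Following Buhrman, van Melkebeek, Regan, Sivakumar and Strauss \cite{BMRSS}, they transfer a martingale $B$ from a rearranged copy of a sequence to the sequence itself by averaging $B$ over all runs consistent with the bits seen so far. We work with a hashed copy, made of short hash values of selected initial segments. The average is now taken over polynomially many hash functions, so it can be computed exactly. Only polynomially many continuations can raise this average noticeably. Our predictor finds those that lie along the paths ahead, and spreads its capital over the tree they form. Whenever the input leaves the tree, one more hash value is appended. If this happened too often, we would obtain a compressible string on which $B$ makes almost no profit. In this way a tiny profit on all compressible strings turns into an optimal rate of gain.

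For Theorem~\ref{thm:char} one has to average over exponentially many strings, which calls for random bits. In \cite{NS} such bits are taken from a sequence that defeats suitable martingales. Here too they come from a diagonal path against a martingale, after it has been passed through the generator of Impagliazzo and Wigderson \cite{IW}.

Several other ingredients have precedents. Feeding hash values of a string to a test for incompressibility is Hirahara's method \cite{Hi18,Hi21}. Hash values of several strings are concatenated in the proofs of symmetry of information by Hirahara \cite{Hi22} and by Goldberg and Kabanets \cite{GK}. Hashing successive blocks with one function appears in Haitner, Reingold and Vadhan \cite{HRV}, and parsing by trees of bounded size goes back to Tunstall \cite{Tun}. The passage between martingales and large sets in $\P$ is as in Regan, Sivakumar and Cai \cite{RSC}.

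The closest work on prediction that we know of is by Hirahara and Nanashima \cite{HN}. Assuming that time-bounded Kolmogorov complexity is easy on average, they give a randomised algorithm that extrapolates the output of an unknown efficient random source. They use a chain rule for time-bounded complexity, a topic also studied by Kabanets and Kolokolova \cite{KK}. Our Theorem~\ref{thm:predict} bounds the total logarithmic loss of a deterministic predictor on every individual string, with the best possible leading constant.

\section{Preliminaries}\label{s:prelim}

\noindent
Logarithms are to base $2$, polynomials have natural number coefficients, and $\lambda$ is the empty string. ``Almost all'' means all but finitely many. Fix a universal machine $U$ that simulates other machines with polynomial overhead. For a polynomial $t$, let $K^t(x)$ be the least length of a program from which $U$ prints $x$ within $t(|x|)$ steps. Without the time bound we write $K(x)$.

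\begin{definition}
A \emph{martingale} is a function $M$ from strings to positive rationals with $M(\lambda)=1$ and $2M(w)=M(w0)+M(w1)$. Its \emph{loss} on $w$ is
\[ \ell_M(w)=|w|-\log M(w)\ \ge\ 0. \]
A martingale \emph{of length $N$} is only defined on the strings of length at most $N$. A sequence is \emph{polynomial time random} if every polynomial time computable martingale is bounded along it.
\end{definition}

\noindent
Values of martingales are computed exactly, as quotients of integers in binary. The \emph{non-ascending path} of $M$ is obtained by always taking the least next bit that does not increase $M$.

\begin{definition}
For a nonempty class $\CC$ of sequences let
\[
\dimp(\CC)=\inf_M\,\sup_{X\in\CC}\,\liminf_n\frac{\ell_M(X\uhr n)}{n},
\qquad
\kappa(\CC)=\inf_t\,\sup_{X\in\CC}\,\liminf_n\frac{K^t(X\uhr n)}{n},
\]
where $M$ ranges over the polynomial time martingales and $t$ over the polynomials. Using $\limsup$ in place of $\liminf$ gives the strong dimension $\Dimp(\CC)$ and the strong rate $\kstr(\CC)$. For a single sequence $X$ one takes $\CC=\{X\}$.
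\end{definition}

\noindent
This is the log-loss form of the usual definitions of dimension \cite{Hloss,AHLM}. A polynomial time random sequence has dimension $1$.

For each polynomial time martingale $M$ there is a polynomial $t$ such that $K^t(x)\le\ell_M(x)+O(\log|x|)$. Indeed, arithmetic coding assigns to $x$ an interval of length $2^{-\ell_M(x)}$, and $x$ can be recovered in polynomial time from $|x|$ and a dyadic rational in this interval. This gives the known inequalities \cite{HV}
\begin{equation}\label{eq:easy}
\kappa(\CC)\le\dimp(\CC),\qquad \kstr(\CC)\le\Dimp(\CC).
\end{equation}

We define $\rho^*$ in terms of a very weak form of success on finite strings.

\begin{definition}\label{def:profit}
Let $\rho\in(0,1)$ be rational and let $t$ be a polynomial. A string $z$ is \emph{$(\rho,t)$-compressible} if $K^t(z)\le\rho|z|$.

A \emph{scheme} is a sequence $(B_N)$, where $B_N$ is a martingale of length $N$ and $B_N(w)$ can be computed from $N$ and $w$ in time polynomial in $N$. It \emph{profits from $(\rho,t)$} if there is an integer $c\ge1$ such that, for almost all $N$, each $(\rho,t)$-compressible string of length $N$ has a prefix $w$ with $B_N(w)\ge1+N^{-c}$.

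The rate $\rho$ is \emph{profitable} if for every polynomial $t$ some scheme profits from $(\rho,t)$. Let $\rho^*$ be the supremum of the profitable rates, or $0$ if there are none.
\end{definition}

\noindent
The profitable rates are closed downwards. We can make $B_N$ stop betting once it reaches $1+N^{-c}$. The values of such a \emph{stopped} scheme are below $4$, and the profit is still present at the end of the string.

We begin by showing that unprofitable rates lead to gaps. Part (a) follows the usual template for building a random sequence by adding martingales one at a time; see Nies \cite[Section 7.4]{Nies}.

\begin{theorem}\label{thm:gap}
\textup{(a)} There is a polynomial time random $R$ with $\kappa(R)\le\rho^*$.

\textup{(b)} For each rational $\rho\in(\rho^*,1)$ and each integer $k\ge1$, there is a sequence $X$ with $\kstr(X)\le\rho/k$ and $\Dimp(X)\ge1/(k+1)$.
\end{theorem}

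\begin{proof}
Let $M_1,M_2,\ldots$ list the polynomial time martingales, each infinitely often. In both parts the sequence is the union of strings $\lambda=\sigma_0\prec\sigma_1\prec\cdots$.

(a) If $\rho^*=1$ then any polynomial time random sequence will do. Otherwise let $\rho_1,\rho_2,\ldots$ list the rationals in $(\rho^*,1)$, each infinitely often. Choose a polynomial $t_j$, depending only on the value of $\rho_j$, such that no scheme profits from $(\rho_j,t_j)$. At step $j\ge1$ put
\[ S_j(w)=\sum_{i\le j}2^{-i}\frac{M_i(w)}{M_i(\sigma_{i-1})},
\qquad B_N(w)=\frac{S_j(\sigma_{j-1}w)}{S_j(\sigma_{j-1})}. \]
The scheme $(B_N)$ does not profit from $(\rho_j,t_j)$. So there are $N_j\ge2^j(|\sigma_{j-1}|+1)$ and a $(\rho_j,t_j)$-compressible string $z_j$ of length $N_j$ along which $B_{N_j}$ stays below $1+1/N_j$. Let $\sigma_j=\sigma_{j-1}z_j$.

Put $S_0=0$. For $\sigma_{j-1}\preceq w\preceq\sigma_j$ we have
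\[ S_j(w)\le(1+2^{-j})\bigl(S_{j-1}(\sigma_{j-1})+2^{-j}\bigr). \]
By induction, $S_j(w)\le\prod_{i\le j}(1+2^{-i})\cdot\sum_{i\le j}2^{-i}<3$. Hence each $M_i$ is bounded along $R=\bigcup_j\sigma_j$. On the other hand,
\[ K^{t'}(\sigma_j)\le\rho_jN_j+2|\sigma_{j-1}|+O(1) \]
for a polynomial $t'$ that depends only on $t_j$. Thus $\kappa(R)\le\rho$ for each rational $\rho\in(\rho^*,1)$.

(b) Fix $t$ such that no scheme profits from $(\rho,t)$. At step $j$ use the scheme
\[ B_N(w)=M_j(\sigma_{j-1}0^{kN}w)/M_j(\sigma_{j-1}0^{kN}). \]
Choose $N_j$ and a $(\rho,t)$-compressible $z_j$ as before, and let $\sigma_j=\sigma_{j-1}0^{kN_j}z_j$. Then $\ell_{M_j}(\sigma_j)\ge N_j-1$ and $|\sigma_j|=(k+1+o(1))N_j$. So $X=\bigcup_j\sigma_j$ has strong dimension at least $1/(k+1)$.

Given a large $m$, take the greatest $j$ such that $\sigma_{j-1}0^{kN_j}\preceq X\uhr m$. Then $m\ge kN_j$, and $X\uhr m$ is a prefix of $\sigma_j0^\infty$. So $X\uhr m$ can be printed in time polynomial in $m$ from $\sigma_{j-1}$, $m$ and a program for $z_j$. This takes at most $(\rho/k+o(1))m$ bits.
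\end{proof}

\section{If Random Sequences Are Incompressible Then Equality Holds}\label{s:predict}

\noindent
We need hash functions with short seeds. Fix integers $n,b\ge1$. Let $F$ be the field with $2^{2b}$ elements, which are written as strings of length $2b$ using an irreducible polynomial over $\mathbb F_2$. Such a polynomial can be found in time $2^{O(b)}$. For a string $y$ with $|y|\le n$ and a \emph{seed} $a=(u,v)\in F^2$, let
\[ p_y(u)=u^{|y|}+\sum_{i<|y|}y(i)u^i,
\qquad h_a(y)=\text{the first $b$ bits of }v\cdot p_y(u). \]
An \emph{$L$-digest} of $x\in\{0,1\}^n$ is a string $h_a(y_1)\cdots h_a(y_L)$, where $a$ is a seed and $y_1,\ldots,y_L$ are prefixes of $x$. It has length $bL$.

In the next two lemmas, $\eta\le1/2$ is the reciprocal of a positive integer and satisfies $2^b\ge n/\eta^2$. Expectations are taken over uniform distributions. The first lemma is a form of the Leftover Hash Lemma \cite{HILL}.

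\begin{lemma}\label{lem:hash}
Let $f\colon F^2\times\{0,1\}^b\to[0,4]$. Fewer than $2^b/\eta^2$ strings $y$ of length at most $n$ satisfy
\[ \Ex_a\, f(a,h_a(y))>\Ex_{a,s}\,f(a,s)+4\eta. \]
\end{lemma}

\begin{proof}
If $y\ne y'$ then $p_y-p_{y'}$ is a nonzero polynomial of degree at most $n$. Whenever $u$ is not one of its roots, $v\cdot(p_y(u)-p_{y'}(u))$ is uniform in $F$. So $h_a(y)=h_a(y')$ with probability at most $n2^{-2b}+2^{-b}$.

Suppose that the set $Y$ of strings in question has at least $2^b/\eta^2$ elements. Choose $a\in F^2$ and $y\in Y$ uniformly and independently. Two independent samples of $(a,h_a(y))$ coincide with probability at most
\[ 2^{-4b}\bigl(1/|Y|+n2^{-2b}+2^{-b}\bigr)\le2^{-5b}(1+2\eta^2). \]
The sample space has $2^{5b}$ elements. By the Cauchy--Schwarz inequality, the statistical distance of $(a,h_a(y))$ from the uniform distribution is at most $\frac12\sqrt{2\eta^2}<\eta$. Hence the expectations of $f$ under the two distributions differ by less than $4\eta$, contrary to the definition of $Y$.
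\end{proof}

\noindent
The second lemma transfers a martingale from the digests of a string to the string itself.

\begin{lemma}\label{lem:core}
Let $L\ge1$, and let $B$ be a martingale of length $bL$ with values at most $4$. There is a martingale $Q$ of length $n$ such that each $x\in\{0,1\}^n$ satisfies at least one of the following:
\begin{itemize}
\item[(i)] $\ell_Q(x)\le L\,(b+1+2\log(1/\eta))$;
\item[(ii)] some $L$-digest $z$ of $x$ has $B(z)\le1+4L\eta$.
\end{itemize}
Uniformly in the data, $Q$ can be evaluated in time polynomial in $n$, $L$, $2^b$ and the time needed to evaluate $B$.
\end{lemma}

\begin{proof}
For a list $\pi=(y_1,\ldots,y_j)$ of $j\le L$ strings of length at most $n$, form the average
\[ A(\pi)=\Ex_a\,B\bigl(h_a(y_1)\cdots h_a(y_j)\bigr). \]
The empty list has average $1$. If $j<L$, call a string $y$ of length at most $n$ \emph{conspicuous after $\pi$} if $A(\pi,y)>A(\pi)+4\eta$. Let $f(a,s)=B(h_a(y_1)\cdots h_a(y_j)s)$. Since $B$ is a martingale, $\Ex_{a,s}f(a,s)=A(\pi)$. So by Lemma~\ref{lem:hash}, fewer than $2^b/\eta^2$ strings are conspicuous after $\pi$.

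We define positive weights $P(w)$ for $|w|\le n$ such that $P(\lambda)=1$ and $P(w)=P(w0)+P(w1)$, and we let $Q(w)=2^{|w|}P(w)$. The definition proceeds in rounds. A round has a list $\pi$ of length $j<L$ and a root $y$ of length less than $n$, whose weight is already known. The first round has the empty list and the root $\lambda$.

In a round we grow a binary tree. The root $y$ is an inner node. A child $w0$ or $w1$ of an inner node $w$ is again an inner node if it has length less than $n$ and is conspicuous after $\pi$. Otherwise it is a leaf. There is one more leaf than there are inner nodes, so the number of leaves is at most
\[ 2^b/\eta^2+2\le2^{b+1}/\eta^2. \]
Divide $P(y)$ equally among the leaves, and give each inner node the total weight of the leaves extending it. Now let $y'$ be a leaf of length less than $n$; note that $y'$ is not conspicuous after $\pi$. If $j+1<L$, start a new round with list $(\pi,y')$ and root $y'$. If $j+1=L$, spread $P(y')$ uniformly over the extensions of $y'$. This defines $P$ on all strings of length at most $n$.

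A string $x$ of length $n$ passes through at most $L$ rounds. If $x$ is itself a leaf in one of them, then $P(x)\ge(\eta^2/2^{b+1})^L$, which is (i). If not, the rounds along $x$ produce prefixes $y_1,\ldots,y_L$ of $x$ such that no $y_i$ is conspicuous after $(y_1,\ldots,y_{i-1})$. Then $A(y_1,\ldots,y_L)\le1+4L\eta$. Some seed gives a value that is at most this average, which is (ii).

To compute $P(w)$ it suffices to build the at most $L$ trees met along $w$. Each has $2^{O(b)}$ nodes, since $1/\eta^2\le2^b$. Each value of $A$ is an average of $2^{4b}$ values of $B$. This gives the time bound.
\end{proof}

\begin{theorem}\label{thm:predict}
Suppose that $\rho$ is profitable. For each polynomial $t$ and each $\eps\in(0,1)$ there is a polynomial time martingale $M$ such that, for almost all strings $x$,
\[ \ell_M(x)\le(1/\rho+\eps)\,K^t(x)+|x|^{\eps}. \]
\end{theorem}

\begin{proof}
Enlarging $t$, we can assume that $K^t(x)\le|x|+O(1)$. Choose an integer $k$ so large that $\delta=1/k$ satisfies
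\[ \delta<\eps,\qquad 2\delta<\rho,\qquad\frac{1+\delta}{\rho-2\delta}\le\frac1\rho+\eps. \]
The proof has three steps.

\smallskip\noindent
\emph{Step 1: describing a digest.} Let $|x|=n\ge2$, $\log n\le b\le n$ and $1\le L\le n$. An $L$-digest $z$ of $x$ is determined by the following data:
\begin{itemize}
\item the numbers $n,b,L$, the polynomial defining $F$, and the seed, which together take $O(b)$ bits in self-delimiting form;
\item the lengths of the $L$ prefixes, each written with $\lceil\log(n+1)\rceil$ bits;
\item a program witnessing $K^t(x)$.
\end{itemize}
So there are a constant $e$ and a polynomial $T$, depending only on $t$, such that $U$ prints $z$ within $T(n)$ steps from a program of length at most
\begin{equation}\label{eq:digest}
K^t(x)+L(\log n+1)+eb.
\end{equation}

\smallskip\noindent
\emph{Step 2: predicting strings of a known length.} Let $t'(N)=T(N^k)$. Take a stopped scheme $(B_N)$ that profits from $(\rho,t')$, with exponent $c$. For large $n$ put
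\[ \eta=n^{-2c-2},\qquad b=k(4c+6)\lceil\log n\rceil. \]
Then $b\le n$, the number $2^b$ is polynomial in $n$, and
\begin{equation}\label{eq:b}
\delta b\ge2\log(1/\eta)+\log n+1.
\end{equation}
In particular $2^b\ge n/\eta^2$. Consider an integer $L$ with $n^\delta\le L\le n$, and let $N=bL$. Since $n^\delta\le N\le n^2$, we have $T(n)\le t'(N)$ and $4L\eta<N^{-c}$. Let $Q_{n,L}$ be the martingale that Lemma~\ref{lem:core} produces from $B_N$.

Suppose that $|x|=n$ and $K^t(x)\le(\rho-2\delta)bL$. As $n$ is large, $e\le\delta L$. By \eqref{eq:digest} and \eqref{eq:b}, every $L$-digest $z$ of $x$ satisfies $K^{t'}(z)\le\rho N$, and therefore
\[ B_N(z)\ge1+N^{-c}>1+4L\eta. \]
So case (ii) of Lemma~\ref{lem:core} fails. Case (i) and \eqref{eq:b} give $\ell_{Q_{n,L}}(x)\le(1+\delta)bL$.

For any $x$ of length $n$ we may apply this to
\[ L=\Bigl\lceil n^\delta+\frac{K^t(x)}{(\rho-2\delta)b}\Bigr\rceil, \]
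which is at most $n$ when $n$ is large. Let $Q_n$ be the average of the $Q_{n,L}$ over all $L$ with $n^\delta\le L\le n$. Averaging adds at most $\log n$ to the loss. Hence $(Q_n)$ is a scheme such that, for all $x$ of length $n$,
\begin{equation}\label{eq:Qn}
\ell_{Q_n}(x)\le(1/\rho+\eps)K^t(x)+O(n^\delta\log n).
\end{equation}

\smallskip\noindent
\emph{Step 3: removing the knowledge of the length.} Let $m=\lceil n^\delta\rceil$. The martingale $M_n$ has value $1$ up to length $m$, has value $Q_n(w)/Q_n(w\uhr m)$ for $m\le|w|\le n$, and does not bet afterwards. For the finitely many $n$ not covered by Step 2, let $M_n$ be constant. Put
\[ M=\sum_{n\ge1}\frac{M_n}{n(n+1)}. \]
If $n>|w|^k$ then $M_n(w)=1$, and these terms add up to $1/(|w|^k+1)$. The remaining terms can be computed in time polynomial in $|w|$. So $M$ is a polynomial time martingale. For $x$ of large length $n$ we have $Q_n(x\uhr m)\le2^m$, and thus
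\[ \ell_M(x)\le\ell_{Q_n}(x)+m+2\log(n+1). \]
Since $\delta<\eps$, the theorem follows from \eqref{eq:Qn}.
\end{proof}

\begin{theorem}\label{thm:ratio}
We have $\rho^*=\min\{\kappa(R)\colon R\text{ is polynomial time random}\}$. For every nonempty class $\CC$ of sequences,
\[ \rho^*\dimp(\CC)\le\kappa(\CC)\le\dimp(\CC),\qquad
\rho^*\Dimp(\CC)\le\kstr(\CC)\le\Dimp(\CC). \]
In neither case can $\rho^*$ be replaced by a larger constant, even for single sequences.
\end{theorem}

\begin{proof}
The upper bounds are \eqref{eq:easy}. The lower bounds are trivial if $\rho^*=0$. Otherwise let $\rho$ be profitable. By Theorem~\ref{thm:predict}, for all $t$ and $\eps$,
\[ \dimp(\CC)\le(1/\rho+\eps)\,\sup_{X\in\CC}\,\liminf_nK^t(X\uhr n)/n. \]
Take the infimum over $t$ and $\eps$, and let $\rho$ approach $\rho^*$. The same argument with $\limsup$ applies to strong dimension.

In particular $\kappa(R)\ge\rho^*$ for each polynomial time random $R$. By Theorem~\ref{thm:gap}(a) some such $R$ attains equality, so the first lower bound is optimal. The second is optimal by \eqref{eq:easy} if $\rho^*=1$. If $\rho^*<1$, Theorem~\ref{thm:gap}(b) gives sequences with $\kstr(X)/\Dimp(X)\le\rho(k+1)/k$ for every $k\ge1$ and every rational $\rho\in(\rho^*,1)$.
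\end{proof}

\begin{remark}
Both terms in Theorem~\ref{thm:predict} are essentially optimal. A factor below $1/\rho^*$ is ruled out by the sequence $R$ of Theorem~\ref{thm:gap}(a). Nor can $|x|^\eps$ be replaced by $|x|^{o(1)}$, once $t$ is large enough to allow padding with zeros. Given $M$, take the first $m$ bits of its non-ascending path and pad them to a string $x$ of length $m^d$. If $d$ is large compared with the running time exponent of $M$, then $K^t(x)=O(\log m)$, while $\ell_M(x)\ge m$.
\end{remark}

\section{If $\NP$ Is Easy on Average Then Equality Holds}\label{s:char}

\noindent
We now express $\rho^*$ without reference to betting. The statement in the heading will be a consequence.

\begin{definition}
We say that \emph{$\E$ is hard} if for some $\alpha>0$, some language in $\E=\mathsf{DTIME}(2^{O(n)})$ needs circuits of size at least $2^{\alpha n}$ at almost all lengths $n$.

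A rational $\rho\in(0,1)$ is \emph{certifiable} if for each polynomial $t$ there are a set $D\in\P$ and an integer $c$ with the following property. For almost all $N$, the set $D$ contains at least a fraction $N^{-c}$ of the strings of length $N$, and it contains no $(\rho,t)$-compressible string of that length.
\end{definition}

\noindent
Impagliazzo and Wigderson \cite{IW} proved that if $\E$ is hard, then the acceptance probability of a circuit of size $s$ can be approximated within $\theta$ deterministically, in time polynomial in $s$ and $1/\theta$. This makes the averaging construction of \cite{BMRSS,NS} feasible.

\begin{lemma}\label{lem:avg}
Suppose that $\E$ is hard. Given an integer $r\ge1$ and a circuit of size $s$ for a set $D\subseteq\{0,1\}^N$, one can evaluate in time polynomial in $N,r,s$ a martingale $B$ of length $N$ with the following property. If $|D|\ge2^N/r$, then $B(z)\ge1+1/(2r)$ for all $z\in\{0,1\}^N\setminus D$.
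\end{lemma}

\begin{proof}
Let $q(w)$ be the fraction of the extensions of $w$ to length $N$ that lie outside $D$. Let $\tilde q(w)$ be its deterministic approximation within $\theta=1/(2r(N+3))$. Define
\[ G(\lambda)=\tilde q(\lambda)+(N+2)\theta,\qquad
G(wi)=G(w)+\frac{\tilde q(wi)-\tilde q(w(1-i))}{2}\quad(i=0,1). \]
Then $2G(w)=G(w0)+G(w1)$. The function $q$ satisfies the same recursion with $q$ in place of $\tilde q$, and corresponding increments differ by at most $\theta$. Hence
\[ G(w)\ge q(w)+(N+1-|w|)\theta>0\qquad(|w|\le N). \]
So $B=G/G(\lambda)$ is a martingale. If $|D|\ge2^N/r$, then $G(\lambda)\le1-1/r+(N+3)\theta=1-1/(2r)$. For $z\notin D$ of length $N$ we have $G(z)\ge q(z)=1$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:char}
A rational $\rho\in(0,1)$ is profitable if and only if $\E$ is hard and $\rho$ is certifiable. Thus $\rho^*$ is the supremum of the certifiable rates if $\E$ is hard and such rates exist, and $\rho^*=0$ otherwise.
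\end{theorem}

\begin{proof}
Suppose that $\rho$ is profitable. Given $t$, take a stopped scheme $(B_N)$ that profits from $(\rho,t)$, with exponent $c$. Let $D$ consist of the nonempty strings $z$ with $B_{|z|}(z)<1+|z|^{-c}$. Then $D\in\P$, and $D$ contains only finitely many $(\rho,t)$-compressible strings. By Markov's inequality, for $N\ge2$ the fraction of strings of length $N$ in $D$ is at least
\[ 1-1/(1+N^{-c})\ge N^{-c-1}. \]
So $\rho$ is certifiable.

To see that $\E$ is hard, choose $t$ so large that each truth table $z$ of length $N=2^n$ with a circuit of size at most $2^{n/2}$ satisfies $K^t(z)=O(\sqrt N\log N)$. Take a scheme $(B_N)$ that profits from $(\rho,t)$. The non-ascending path $z_N$ of $B_N$ can be computed in time polynomial in $N$, and for large $N$ it is not $(\rho,t)$-compressible. So the language whose truth table at length $n$ is $z_{2^n}$ lies in $\E$, and needs circuits of size greater than $2^{n/2}$ for almost all $n$.

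Conversely, suppose that $\E$ is hard and $\rho$ is certifiable. Given $t$, take the corresponding $D$ and $c$. Apply Lemma~\ref{lem:avg} to $D\cap\{0,1\}^N$ with $r=N^c$. The resulting scheme profits from $(\rho,t)$, with exponent $c+1$.
\end{proof}

\begin{corollary}\label{cor:equiv}
The following are equivalent.
\begin{itemize}
\item[(a)] $\dimp(\CC)=\kappa(\CC)$ for every nonempty class $\CC$.
\item[(b)] $\dimp(X)=\kappa(X)$ for every sequence $X$.
\item[(c)] $\Dimp(X)=\kstr(X)$ for every sequence $X$.
\item[(d)] $\kappa(R)=1$ for every polynomial time random sequence $R$.
\item[(e)] $\E$ is hard and every rational $\rho\in(0,1)$ is certifiable.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:ratio} and~\ref{thm:char}, each statement holds if and only if $\rho^*=1$.
\end{proof}

\noindent
One says that $\NP$ is \emph{easy on average} if $\mathsf{DistNP}\subseteq\mathsf{AvgP}$. We use two known consequences of this hypothesis. Buhrman, Fortnow and Pavan \cite{BFP} showed that it makes $\E$ hard. Hirahara \cite{Hi18,Hi21} showed that it yields a constant $d$ and a polynomial time algorithm $\mathcal A$ that behaves as follows on input $(z,1^\tau,1^s)$. It accepts if $U$ prints $z$ within $\tau$ steps from a program of length at most $s$, and it rejects if $K(z)>s+d\log(|z|+\tau)$.

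\begin{corollary}\label{cor:avg}
If $\NP$ is easy on average, then the statements in Corollary~\ref{cor:equiv} hold. Moreover, for each polynomial $t$ and each $\eps>0$ there is then a scheme $(Q_n)$ such that, for all $x$ of length $n\ge2$,
\[ \ell_{Q_n}(x)\le(1+\eps)K^t(x)+O(\log n). \]
\end{corollary}

\begin{proof}
For rational $\rho\in(0,1)$, let $D(N,\tau)$ be the set of strings $z$ of length $N$ such that $\mathcal A$ rejects $(z,1^\tau,1^{\lfloor\rho N\rfloor})$. No member of this set is printed within $\tau$ steps from a program of length at most $\rho N$. Fewer than $2^{N-1}$ strings have $K(z)\le N-2$. So $D(N,\tau)$ contains at least half of the strings of length $N$, provided that
\begin{equation}\label{eq:dense}
(1-\rho)N\ge d\log(N+\tau)+2.
\end{equation}
If $\tau$ is a polynomial in $N$, then \eqref{eq:dense} holds for almost all $N$. Hence every $\rho$ is certifiable, and (e) holds.

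For the second assertion we repeat Steps 1 and 2 in the proof of Theorem~\ref{thm:predict}. Choose $\delta=1/k<1/3$ with $(1+\delta)/(1-3\delta)\le1+\eps$. Let $\rho=1-\delta$, and define $\eta$ and $b$ as in Step 2 with $c=1$. Now let $L$ range over $L_0\le L\le n$ for a constant $L_0\ge e/\delta$. For $N=bL$ we have $(1-\rho)N\ge L_0\log n$ and $N\le n^2$. So if $L_0$ is large enough, \eqref{eq:dense} holds with $\tau=T(n)$.

In place of $B_N$ use the martingale given by Lemma~\ref{lem:avg} for $D(N,T(n))$ and $r=2$, stopped once it reaches $5/4$. It can be evaluated in time polynomial in $n$. If $K^t(x)\le(\rho-2\delta)bL$, then by \eqref{eq:digest} and \eqref{eq:b} no $L$-digest of $x$ lies in $D(N,T(n))$. Since $5/4>1+4L\eta$ for large $n$, Lemma~\ref{lem:core} again gives $\ell_{Q_{n,L}}(x)\le(1+\delta)bL$. Apply this to $L=\lceil L_0+K^t(x)/((1-3\delta)b)\rceil$, and let $Q_n$ be the average of the $Q_{n,L}$ as before.
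\end{proof}

\begin{remark}
If one-way functions exist, then there are pseudorandom generators that stretch $m$ bits to $m^2$ bits \cite{HILL}. For a suitable $t$ and every $\rho>0$, almost all their outputs are $(\rho,t)$-compressible, so a certifying set would break them. Hence $\rho^*=0$. This recovers the separation in \cite{NPSS}, with a polynomial time random sequence of rate $0$ as the witness.

We also have $\rho^*=0$ if $\BPP=\EXP$, because $\E$ then has circuits of polynomial size. In that case there are no one-way functions. So a proof that a gap at a single sequence implies the existence of one-way functions would separate $\BPP$ from $\EXP$.
\end{remark}

\noindent
Each hypothesis considered above gives $\rho^*=0$ or $\rho^*=1$, which leaves one question. If $\E$ is hard and some rate is certifiable, must every rate below $1$ be certifiable? By our results, a positive answer would mean that either rate and dimension always agree, or some polynomial time random sequence has rate $0$.

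\end{document}
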